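\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[left=3cm, right=3cm, top=3cm, bottom=3.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Rotation-equivariant $N$-junctions:\\ a short proof of Fusco's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W:\R^2\to[0,+\infty)$ be a potential invariant under the cyclic rotation group $C_N$,
whose zeros are nondegenerate and form one orbit of $N$ points. Fusco proved that the
vector Allen-Cahn equation has a $C_N$-equivariant $N$-junction solution with interfaces
within distance $O(r^{1/2})$ of $N$ rays. We give a short, self-contained proof, which
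also improves $O(r^{1/2})$ to $o(r^{1/2})$. The interfaces are located by one application
of the Cauchy-Schwarz inequality along rays, and no density estimate or pointwise theory
of minimizers is needed.
\end{abstract}

\section{Introduction}

We study entire solutions $u:\R^2\to\R^2$ of the Allen-Cahn system
\begin{equation}
\Delta u=W_u(u),
\label{system}
\end{equation}
where $W:\R^2\to[0,+\infty)$ is of class $C^2$ and has a finite set of zeros $A=\{W=0\}$,
the \emph{wells}. This is the Euler-Lagrange equation of
\[
J_\Omega(u)=\int_\Omega\Big(\frac12|\nabla u|^2+W(u)\Big)dx.
\]
The wells model coexisting phases. An $N$-junction is a solution that splits the plane,
far from the origin, into $N$ sectors occupied by different phases.

The first junctions were found for potentials invariant under a reflection group, see
\cite{bgs}, \cite{gs} and the book \cite{afs}. The mirrors of the group then tell in
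advance where the interfaces are. If the group contains only rotations this information is
lost, and one must exclude, for instance, interfaces that spiral around the origin. Fusco
\cite{f} solved this problem under the following hypotheses, where $\omega$ denotes the
rotation through the angle $2\pi/N$. (We allow any $N\geq2$.)
\begin{description}
\item[H$_1$] $W(\omega z)=W(z)$ for all $z\in\R^2$.
\item[H$_2$] $A=\{a,\omega a,\ldots,\omega^{N-1}a\}$ with $a\neq0$, the matrix $W_{uu}(a)$
is positive definite, and there is $M>0$ such that $W_u(z)\cdot z\geq0$ for $|z|\geq M$.
\end{description}

Our purpose is to give a simple proof of his result \cite[Theorem 1.1]{f}, in the following
slightly stronger form. We write $(r,\theta)$ for the polar coordinates of $x$.

\begin{theorem}
\label{main}
Under $\mathbf{H}_1$ and $\mathbf{H}_2$, system \eqref{system} has a classical solution
$U:\R^2\to\R^2$ which is equivariant,
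\begin{equation}
U(\omega x)=\omega U(x),\quad x\in\R^2,
\label{equiv}
\end{equation}
and has the following property for some $k,K>0$. For every $\mathring C>0$ there is
$\mathring r\geq(\mathring CN)^2/\pi^2$ such that
\begin{equation}
|U(x)-a|\leq Ke^{-k\dist(x,\partial Q)},\quad x\in Q,
\label{decay}
\end{equation}
where
\[
Q=\Big\{x(r,\theta):\ r>\mathring r,\ \
\frac{\mathring C}{r^{1/2}}<\theta<\frac{2\pi}{N}-\frac{\mathring C}{r^{1/2}}\Big\}.
\]
Moreover $U$ minimizes the energy with respect to equivariant $C^1$ perturbations with
compact support.
\end{theorem}

In \cite{f} the estimate is obtained for one sufficiently large $\mathring C$. As in that
paper, the proof also produces junctions in which every phase appears $h$ times.

\begin{theorem}
\label{general}
Let $h\geq1$ be an integer. Theorem \ref{main} remains true if \eqref{equiv} is replaced by
$U(r,\theta+\frac{2\pi}{hN})=\omega U(r,\theta)$, and $N$ is replaced by $hN$ in the
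definition of $Q$ and in the bound for $\mathring r$.
\end{theorem}

For $N=2$, $W(z)=\frac14(1-z_1^2)^2+\frac12z_2^2$ and $a=(-1,0)$, the first component of $U$
solves $\Delta u=u^3-u$, and we recover \cite[Theorem 1.3]{f}.

The proof in \cite{f} starts from matching lower and upper bounds for the energy of
equivariant minimizers on disks, which imply a uniform bound for the radial part of the
Dirichlet integral. We keep this starting point, with shorter proofs. Most of \cite{f} is
devoted to what comes next: a classification of circles into good and bad ones, a pointwise
estimate for minimizers that tolerates the bad circles, the construction of a diffuse
interface, and a bound for the length of a shortest curve inside it. Here Lemmas \ref{rays}
and \ref{uniform} take the place of all these steps.

We know of no other proof of Fusco's theorem. Later work concerns junctions without
symmetry, with three wells \cite{ag}, \cite{ss} or four \cite{afg}. In \cite{g1} and
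\cite{afg} the rotation of the interfaces is controlled by localizing them at each scale and
iterating over scales. Finiteness of the radial energy reappears in \cite{g2}, where it is
deduced after such a localization. It is used there to confine the interfaces of a triple
junction to strips, when the heteroclinic connections are unique and nondegenerate. No
assumption of this kind is made here.

The idea of our proof is to measure the oscillation of $U$ along rays in the distance $d$
associated with the degenerate metric $\sqrt{2W(z)}\,|dz|$. The radial energy is finite and
the circles carry, on average, bounded potential energy. Hence
\[
\int_r^\infty\!\!\int\sqrt{2W(U)}\,|\partial_\rho U|\,d\theta d\rho
\leq\Big(\int_r^\infty\!\!\int|\partial_\rho U|^2\rho\,d\theta d\rho\Big)^{\frac12}
\Big(\int_r^\infty\!\!\int\frac{2W(U)}{\rho}\,d\theta d\rho\Big)^{\frac12}=o(r^{-\frac12}).
\]
So $U(r,\cdot)$ converges in mean, at this rate, to a map with values in $A$. There is just
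enough energy for one jump per period, so the limit consists of $N$ equal arcs. The rate
forces almost all the energy of a typical circle to be spent within an angle
$\mathring Cr^{-1/2}$ of the jumps. What is left does not allow $U$ to move away from $a$ in
$Q$, and the scalar maximum principle gives \eqref{decay}.

Several ingredients are classical. The distance $d$ is standard in the theory of phase
transitions \cite{b} and of heteroclinic connections \cite{ms}, \cite{zs}. The inequality
above is the analogue, with the radius in the role of time, of the estimate that gives
H\"older continuity in time for the parabolic Allen-Cahn equation \cite{bk}. We also need to
know that adjacent wells are the cheapest to connect. This is stated without proof in the
arXiv version of \cite{f}, to which our numbering refers, and we derive it from Hopf's
argument for the universal chord theorem \cite{h}.

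Section \ref{basic} contains the one-dimensional facts. In Section \ref{bounds} we prove the
energy bounds and construct $U$. In Section \ref{structure} we locate the interfaces and
finish the proofs. The letters $c,C$ denote positive constants that may change from line to
line and do not depend on the radii $r,\rho,R$.

\section{One-dimensional lemmas}\label{basic}

We may assume $M>|a|$, and we set $D=\{z\in\R^2:|z|\leq M\}$. For a path $v$ on an interval
$I$, and for $z,z'\in D$, define
\[
\begin{split}
&J(v,I)=\int_I\Big(\frac12|\dot v|^2+W(v)\Big)ds,\\
&d(z,z')=\inf\big\{J(v,(0,T)):\ T>0,\ v\in H^1((0,T);D),\ v(0)=z,\ v(T)=z'\big\}.
\end{split}
\]

\begin{lemma}
\label{metric}
The function $d$ is an $\omega$-invariant distance on $D$. It satisfies
$d(z,z')\leq C|z-z'|$ and induces the usual topology. Moreover, for some $C_W>0$,
\begin{align}
&d(z,A)\leq C_WW(z),&&z\in D,\label{dW}\\
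&d(v(s),v(t))\leq\int_s^t\sqrt{2W(v)}\,|\dot v|,&&v\in C^1([s,t];D).\label{length}
\end{align}
\end{lemma}

\begin{proof}
Symmetry, invariance and the triangle inequality are clear. If $z\neq z'$, every path from
$z$ to $z'$ crosses a fixed closed annulus centered at $z$ on which $W>0$. Since
$J(v,I)\geq\int_I\sqrt{2W(v)}|\dot v|$, we get $d(z,z')>0$. Running along the segment
$[z,z']$ and optimizing over constant speeds gives
\begin{equation}
d(z,z')\leq|z-z'|\max_{[z,z']}\sqrt{2W}.
\label{segment}
\end{equation}
Thus $d(z,z')\leq C|z-z'|$, and the two topologies agree because $D$ is compact. Applying
\eqref{segment} on finer and finer partitions of $[s,t]$ gives \eqref{length}. Finally, by
$\mathbf{H}_1$ and $\mathbf{H}_2$, $W$ is comparable to $\dist(\cdot,A)^2$ on $D$. So
\eqref{segment}, with $z'$ a well that minimizes $|z-z'|$, gives \eqref{dW}.
\end{proof}

Set $\sigma=d(a,\omega a)>0$. By invariance $d(b,\omega b)=\sigma$ for all $b\in A$.

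\begin{lemma}
\label{adjacent}
If $b,b'\in A$ and $b\neq b'$, then $d(b,b')\geq\sigma$.
\end{lemma}

\begin{proof}
Let $v\in H^1((0,T);D)$ join $b$ to $b'$.

1. We claim that $v(t)=\omega v(s)$ for some $s,t\in[0,T]$. This is trivial if $v$ vanishes
somewhere. Otherwise identify $\R^2$ with $\mathbb{C}$, write $v=\exp(2\pi i\zeta/N)$ with
$\zeta:[0,T]\to\mathbb{C}$ continuous, and let $\Gamma=\zeta([0,T])$. Since
$\zeta(T)-\zeta(0)$ is a nonzero integer, there is a least integer $n\geq1$ such that
$\Gamma$ meets $\Gamma+n$. We must show that $n=1$.

If $n\geq2$, the set $X=(\Gamma-1)\cup(\Gamma+n-1)$ is path connected and disjoint from
$\Gamma$. Consider the smallest closed rectangle with sides parallel to the axes that contains
$X$. It also contains $\Gamma$. A path in $X$ joins its left and right sides, and a path in
$\Gamma$ joins its bottom and top. Two such paths must meet, a contradiction.

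2. Let $s,t$ be as in Step 1 and set $E(\tau)=J(v,(0,\tau))$. Then
\[
\begin{split}
&\sigma\leq d(b,v(t))+d(\omega v(s),\omega b)\leq E(t)+E(s),\\
&\sigma\leq d(b',v(t))+d(\omega v(s),\omega b')\leq 2E(T)-E(t)-E(s).
\end{split}
\]
Adding the two lines gives $E(T)\geq\sigma$.
\end{proof}

The next lemma is well known, see \cite{afs}, \cite{ms}, \cite{zs}. We include a proof for
completeness.

\begin{lemma}
\label{connection}
There is $\bar u\in H^1_{\mathrm{loc}}(\R;D)$ such that
\[
\bar u(-\infty)=a,\quad\bar u(+\infty)=\omega a,\quad J(\bar u,\R)\leq\sigma,\quad
\int_\R s^2|\dot{\bar u}|^2ds<\infty.
\]
\end{lemma}

\begin{proof}
Take a minimizing sequence for $d(a,\omega a)$. Extend each path to $\R$ by constants, and
translate it so that the two half lines $\pm s>0$ carry the same energy. A subsequence
converges locally uniformly, and weakly in $H^1_{\mathrm{loc}}$, to a map $\bar u$ with
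$J(\bar u,\R)\leq\sigma$ and $d(\bar u(s),a)\leq\sigma/2$ for $s\leq0$. By Lemma
\ref{adjacent} and \eqref{dW},
\[
d(\bar u(s),a)=d(\bar u(s),A)\leq C_WW(\bar u(s)),\quad s\leq0.
\]
The left-hand side is therefore integrable on $(-\infty,0)$. It is uniformly continuous
because $\dot{\bar u}\in L^2$, so $\bar u(-\infty)=a$. In the same way
$\bar u(+\infty)=\omega a$. It follows that $E(s)=J(\bar u,(-\infty,s))$ satisfies
\[
E(s)\leq\sigma-d(\bar u(s),\omega a)\leq d(\bar u(s),a)\leq C_WE'(s)\quad
\text{for a.e. }s\leq0,
\]
whence $E(s)\leq\sigma e^{s/C_W}$ for $s\leq0$. The energy on $(s,+\infty)$ decays in the same
way as $s\to+\infty$, and the last assertion follows.
\end{proof}

\section{Energy bounds and construction of $U$}\label{bounds}

Set $\alpha=2\pi/N$, so that equivariance reads $u(r,\theta+\alpha)=\omega u(r,\theta)$. For
an equivariant map $u$ let
\[
F_u(r)=\int_0^\alpha\Big(\frac{|\partial_\theta u|^2}{2r^2}+W(u)\Big)r\,d\theta.
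\]
This is the energy of the path $s\mapsto u(r,s/r)$ on any interval of length $\alpha r$. On
the disk $B_R=\{|x|<R\}$ we have
\begin{equation}
J_{B_R}(u)=\frac12\int_{B_R}|\partial_ru|^2dx+N\int_0^RF_u(r)\,dr.
\label{split}
\end{equation}
The next two lemmas are the bounds of \cite[Section 3]{f}, with different proofs.

\begin{lemma}
\label{lower}
There are $c_0,C_0>0$ such that, for every $R>0$ and every equivariant $u\in C^1(B_R;D)$,
\[
F_u(r)\geq\sigma-C_0e^{-c_0r},\quad 0<r<R.
\]
\end{lemma}

\begin{proof}
1. Set $v(s)=u(r,s/r)$, $L=\alpha r$ and $f(s)=d(v(s),A)$. The function $f$ is $L$-periodic.
After translating $s$ and multiplying $v$ by a power of $\omega$ we have
\[
\mu:=\min f=d(v(0),a)=d(v(L),\omega a).
\]
With $E(s)=J(v,(0,s))$ this gives $F_u(r)=E(L)\geq\sigma-2\mu$. It remains to show that
$\mu\leq Ce^{-cL}$ when $E(L)\leq\sigma$. Exchanging, if necessary, the roles of the two
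endpoints and of $a$ and $\omega a$, we may assume $E(L/2)\leq\sigma/2$.

2. For $0\leq s\leq L/2$ and $b\in A\setminus\{a\}$, Lemma \ref{adjacent} gives
\[
\begin{split}
&d(v(s),a)\geq\sigma-d(v(s),\omega a)\geq\sigma-(E(L)-E(s))-\mu\geq E(s)-\mu,\\
&d(v(s),b)\geq\sigma-d(v(s),a)\geq\sigma-E(s)-\mu\geq E(s)-\mu.
\end{split}
\]
Thus $f\geq E-\mu$ on $[0,L/2]$. Together with $f\geq\mu$ and \eqref{dW}, this yields
\[
E+\mu\leq3f\leq3C_WW(v)\leq3C_WE'\quad\text{on }[0,L/2].
\]
Integrating, we find $\mu e^{L/(6C_W)}\leq E(L/2)+\mu\leq3f(L/2)\leq C$.
\end{proof}

\begin{lemma}
\label{upper}
There is an equivariant $w\in H^1_{\mathrm{loc}}(\R^2;D)$ with $J_{B_R}(w)\leq N\sigma R+C$
for all $R\geq1$.
\end{lemma}

\begin{proof}
We fit the whole of $\bar u$ into each arc of angle $\alpha$. Let $\kappa=\pi/\alpha$ and
$g(\theta)=\kappa^{-1}\tan(\kappa\theta)$, so that $g'=1+\kappa^2g^2$. Set
\[
w(r,\theta)=\bar u(rg(\theta)),\quad r\geq1,\ |\theta|<\alpha/2.
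\]
This map tends to $a$ as $\theta\to-\alpha/2$ and to $\omega a$ as $\theta\to\alpha/2$, so its
equivariant extension is continuous. Substituting $s=rg(\theta)$ and using $g'\geq1$, we get
\[
\begin{split}
\int_{-\alpha/2}^{\alpha/2}\Big(\frac12|\nabla w|^2+W(w)\Big)r\,d\theta
&=\int_\R\Big(\frac12|\dot{\bar u}|^2\Big(g'+\frac{g^2}{g'}\Big)+\frac{W(\bar u)}{g'}\Big)ds\\
&\leq\sigma+\frac{1+\kappa^2}{2r^2}\int_\R s^2|\dot{\bar u}|^2ds.
\end{split}
\]
The last term is integrable over $r\geq1$. For $r<1$ we set $w(r,\theta)=rw(1,\theta)$, which
adds a finite amount of energy.
\end{proof}

\begin{proposition}
\label{existence}
There is an equivariant solution $U\in C^2(\R^2;D)$ of \eqref{system}, with bounded gradient
and minimizing in the sense of Theorem \ref{main}, such that
\begin{equation}
\int_{\R^2}|\partial_rU|^2dx<\infty,\qquad\int_0^\infty|F_U(r)-\sigma|\,dr<\infty.
\label{finite}
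\end{equation}
\end{proposition}

\begin{proof}
1. The nearest point projection onto $D$ commutes with $\omega$ and, by $\mathbf{H}_2$, does
not increase the energy. Hence the direct method gives a minimizer $u^R$ of $J_{B_R}$ among
all equivariant maps in $H^1(B_R;\R^2)$, with values in $D$. By $\mathbf{H}_1$, the first
variation at $u^R$ takes the same value on $\varphi\in C_c^\infty(B_R;\R^2)$ as on the
equivariant average $\frac1N\sum_{j=1}^N\omega^{-j}\varphi(r,\theta+j\alpha)$, so it vanishes.
Thus $u^R$ solves \eqref{system}.

Since $|u^R|\leq M$, interior elliptic estimates bound $u^R$ in $C^{2,1/2}(B_{R-1})$
independently of $R$. Along a sequence $R\to\infty$, the maps $u^R$ converge in
$C^2_{\mathrm{loc}}$ to an equivariant solution $U$ with bounded gradient. Minimality under
compactly supported equivariant perturbations passes to the limit.

2. Let $1\leq\rho<R$. We have $J_{B_R}(u^R)\leq N\sigma R+C$ by Lemma \ref{upper}, and
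$J_{B_R\setminus B_\rho}(u^R)\geq N\sigma(R-\rho)-C$ by Lemma \ref{lower}. Subtracting and
letting $R\to\infty$ gives $J_{B_\rho}(U)\leq N\sigma\rho+C$. By \eqref{split},
\[
\frac12\int_{B_\rho}|\partial_rU|^2dx
+N\int_0^\rho\big(F_U(r)-\sigma+C_0e^{-c_0r}\big)dr\leq C.
\]
Both integrands are nonnegative, the second by Lemma \ref{lower}. Letting $\rho\to\infty$ we
obtain \eqref{finite}.
\end{proof}

\section{The structure of $U$ at infinity}\label{structure}

Let $U$ be given by Proposition \ref{existence} and write $F=F_U$. Minimality will not be used
again. Note that a rotation of the independent variable preserves all the properties listed
in the proposition.

\subsection{The limit along rays}

\begin{lemma}
\label{rays}
After a rotation of the independent variable,
\[
\int_0^\alpha d(U(r,\theta),a)\,d\theta=o(r^{-1/2})\quad\text{as }r\to\infty.
\]
\end{lemma}

\begin{proof}
1. For $r\geq1$ define
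\[
\ell(r,\theta)=\int_r^\infty\sqrt{2W(U(\rho,\theta))}\,|\partial_\rho U(\rho,\theta)|\,d\rho.
\]
Since $\int_0^\alpha W(U(\rho,\theta))d\theta\leq F(\rho)/\rho$, the Cauchy-Schwarz inequality
gives
\begin{equation}
\int_0^\alpha\ell(r,\theta)\,d\theta
\leq\Big(\int_{\R^2\setminus B_r}|\partial_\rho U|^2dx\Big)^{\frac12}
\Big(\int_r^\infty\frac{2F(\rho)}{\rho^2}\,d\rho\Big)^{\frac12}=o(r^{-1/2}).
\label{key}
\end{equation}
Indeed, by \eqref{finite}, the first factor is finite and tends to zero, and the second is at
most $Cr^{-1/2}$. In particular $\ell(1,\theta)<\infty$ for a.e.\ $\theta$. For such $\theta$,
\eqref{length} shows that $U(r,\theta)$ is Cauchy in the compact space $(D,d)$ as
$r\to\infty$, and that its limit $U_\infty(\theta)$ satisfies
\begin{equation}
d(U(r,\theta),U_\infty(\theta))\leq\ell(r,\theta).
\label{tail}
\end{equation}
Clearly $U_\infty(\theta+\alpha)=\omega U_\infty(\theta)$. In view of \eqref{key} and
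\eqref{tail}, it suffices to find an interval of length $\alpha$ on which $U_\infty=a$ almost
everywhere.

2. By \eqref{finite} there is a sequence $r_n\to\infty$ with $F(r_n)\to\sigma$. Then
$\int_0^\alpha W(U_\infty)d\theta\leq\lim F(r_n)/r_n=0$. So the $\alpha$-periodic set $\Theta$
where $U_\infty$ exists and belongs to $A$ has full measure. Fix $\theta_0\in\Theta$ and let
$b=U_\infty(\theta_0)$. For $\theta_0<\theta<\theta'<\theta_0+\alpha$ in $\Theta$, the
definition of $d$, applied to three consecutive arcs of the circle of radius $r_n$, gives in
the limit
\[
d(b,U_\infty(\theta))+d(U_\infty(\theta),U_\infty(\theta'))+d(U_\infty(\theta'),\omega b)
\leq\lim F(r_n)=\sigma.
\]
By Lemma \ref{adjacent} at most one of the three terms is nonzero. Thus on
$\Theta\cap(\theta_0,\theta_0+\alpha)$ the map $U_\infty$ takes only the values $b$ and
$\omega b$, and $\omega b$ never precedes $b$. That is, for some
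$\theta^*\in[\theta_0,\theta_0+\alpha]$, we have $U_\infty=b$ a.e.\ in $(\theta_0,\theta^*)$
and $U_\infty=\omega b$ a.e.\ in $(\theta^*,\theta_0+\alpha)$. By equivariance $U_\infty=b$
a.e.\ in $(\theta^*-\alpha,\theta^*)$, and $U_\infty=a$ a.e.\ in a translate of this interval
by a multiple of $\alpha$.
\end{proof}

\subsection{The pointwise estimate}

From now on $U$ is rotated as in Lemma \ref{rays}. As in \cite[Section 4]{f}, we use the fact
that an excursion from a well costs energy in excess of $\sigma$. In terms of $d$ this is just
the triangle inequality.

\begin{lemma}
\label{uniform}
Let $\mathring C>0$ and $\eta(r)=\mathring Cr^{-1/2}$. Then
\[
\lim_{r\to\infty}\ \sup_{\eta(r)<\theta<\alpha-\eta(r)}|U(r,\theta)-a|=0.
\]
\end{lemma}

\begin{proof}
1. By Lemma \ref{rays},
\[
\epsilon(r):=\frac1{\eta(r)}\int_0^\alpha d(U(r,\theta),a)\,d\theta\to0
\quad\text{as }r\to\infty.
\]
Let $\eta(r)<\theta<\alpha-\eta(r)$. By the mean value theorem there are
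$\theta_-\in[0,\eta(r)]$ and $\theta_+\in[\alpha-\eta(r),\alpha]$ with
$d(U(r,\theta_\pm),a)\leq\epsilon(r)$. By equivariance also
$d(U(r,\theta_-+\alpha),\omega a)\leq\epsilon(r)$. The arcs $(\theta_-,\theta)$ and
$(\theta_+,\theta_-+\alpha)$ are disjoint and lie in one period. On the circle of radius $r$,
the first carries energy at least $d(U(r,\theta),a)-\epsilon(r)$, and the second at least
$\sigma-2\epsilon(r)$. Therefore
\begin{equation}
d(U(r,\theta),a)\leq F(r)-\sigma+3\epsilon(r).
\label{excess}
\end{equation}

2. Since $\eta$ decreases, \eqref{excess} holds with the same $\theta$ at every radius
$\rho\geq r$. Fix $\tau>0$ and average over $\rho\in(r,r+\tau)$. As $\nabla U$ is bounded, we
have $d(U(r,\theta),U(\rho,\theta))\leq C\tau$ for these $\rho$, and so
\[
d(U(r,\theta),a)\leq C\tau+\frac1\tau\int_r^\infty|F(\rho)-\sigma|\,d\rho
+3\sup_{\rho\geq r}\epsilon(\rho).
\]
The right-hand side does not depend on $\theta$ and, by \eqref{finite}, tends to $C\tau$ as
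$r\to\infty$. Since $\tau$ is arbitrary and $d$ induces the usual topology, the lemma follows.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{general}}

1. By Proposition \ref{existence}, only \eqref{decay} remains to be proved in Theorem
\ref{main}, and this is now a standard comparison. By $\mathbf{H}_2$ there are
$\delta,\lambda>0$ such that
\[
2W_u(z)\cdot(z-a)\geq\lambda^2|z-a|^2\quad\text{for }|z-a|\leq\delta.
\]
Given $\mathring C>0$, Lemma \ref{uniform} provides $\mathring r\geq(\mathring CN)^2/\pi^2$
such that $|U-a|\leq\delta$ in $Q$. Then $q=|U-a|^2$ satisfies $q\leq\delta^2$ and
$\Delta q\geq\lambda^2q$ in $Q$.

Let $x\in Q$ and $l=\dist(x,\partial Q)/\sqrt2$, so that the square $x+(-l,l)^2$ lies in $Q$.
The function
\[
\psi(y)=\delta^2\,\frac{\cosh\lambda y_1+\cosh\lambda y_2}{\cosh\lambda l}
\]
solves $\Delta\psi=\lambda^2\psi$ and is at least $\delta^2$ on the boundary of $(-l,l)^2$.
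The maximum principle gives $q(x)\leq\psi(0)\leq4\delta^2e^{-\lambda l}$. This is
\eqref{decay} with $K=2\delta$ and $k=\lambda/(2\sqrt2)$.

2. For Theorem \ref{general}, note that Section \ref{basic} concerns only the target. In
Sections \ref{bounds} and \ref{structure} the symmetry of the domain enters only through the
relation $u(r,\theta+\alpha)=\omega u(r,\theta)$, and the letter $N$ stands only for the number
$2\pi/\alpha$ of periods on a circle. Hence these sections apply word for word with
$\alpha=2\pi/(hN)$ and with $hN$ in place of $N$. \qed

\end{document}
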